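\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\sub}{\subseteq}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\met}[1]{{\rm M}(#1)}
\newcommand{\fvein}[1]{{\rm vein}^{*}(#1)}
\newcommand{\vol}[1]{{\rm vol}(#1)}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}

\title{Bounding the fractional vertex index by Bessel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

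\begin{abstract}
Huang and Slomka showed, using the Bourgain--Szarek factorization
theorem, that the fractional vertex index of a centrally-symmetric
convex body in $\R^n$ is at least $c\sqrt n$. We derive this bound
directly from the definition, by one application of Bessel's
inequality. The argument needs no symmetry, and it gives the optimal
constant $c=2$ for symmetric bodies, as well as for all bodies when
$n\ge4$. We also replace the proof of their general upper bound for
approximation by measure-generated sets with a single inclusion of
homothets. As an application, we obtain their inequality for centroid
bodies with the optimal constant.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

A recurring question in convex geometry is how cheaply a convex body
can be enclosed in a polytope. Bezdek and Litvak \cite{BL} proposed to
charge each vertex its norm with respect to the body, and called the
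least total charge the vertex index. For centrally-symmetric bodies in
$\R^n$ this index lies between $2n$ and a constant multiple of
$n^{3/2}$, see \cite{GL08,GL12}. Huang and Slomka \cite{HS} relaxed the
problem by allowing a measure in place of the set of vertices. The aim
of this note is to give short proofs of their estimates, above all of
their lower bound.

Throughout, a convex body $K\sub\R^n$ is a compact convex set with the
origin in its interior, and $\norm{x}_K=\min\{t\ge0:x\in tK\}$ is its
gauge. We call $K$ centered if its barycenter is the origin, and
centrally-symmetric if $K=-K$. The Euclidean norm and its unit ball are
denoted by $|\cdot|$ and $B_2^n$.

\subsection{Metronoids}

The notions in this subsection are taken from \cite{HS}.

\begin{defn}
The \emph{metronoid} of a Borel measure $\mu$ on $\R^n$ is the set
\[
\met{\mu}=\Big\{\int_{\R^n}yf(y)\dd\mu(y)\,:\,0\le f\le1,\
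\int_{\R^n}f\dd\mu=1\Big\},
\]
where $f$ runs over the measurable functions for which the integrals
exist.
\end{defn}

For a convex body $K$ and $R\ge1$, the two costs of approximating $K$
within a factor $R$ are
\begin{align*}
d_R^*(K)&=\inf\big\{\mu(\R^n)\,:\,K\sub\met{\mu}\sub RK\big\},\\
D_R^*(K)&=\inf\Big\{\int_{\R^n}\norm{y}_K\dd\mu(y)\,:\,
K\sub\met{\mu}\sub RK\Big\}.
\end{align*}
Dropping the outer inclusion gives the \emph{fractional vertex index},
\[
\fvein{K}=\inf\Big\{\int_{\R^n}\norm{y}_K\dd\mu(y)\,:\,
K\sub\met{\mu}\Big\}.
\]

\subsection{Main results}

\subsubsection{\textbf{Upper and lower bounds}}

There are three theorems in \cite{HS} (we use the numbering of the
arXiv version). We recover each at full strength, beginning with the
two upper bounds.

\begin{thm}\label{thm:sym}
If $K\sub\R^n$ is a centrally-symmetric convex body, then
\[
d^*_{\sqrt n}(K)\le2\quad\text{and}\quad
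D^*_{\sqrt n}(K)\le\sqrt{2\pi}\,n.
\]
\end{thm}

This is \cite[Theorem 1.2]{HS}. Its original proof is already short,
and we only repeat it, with a Gaussian measure in place of a spherical
one, for completeness.

\begin{thm}\label{thm:upper}
If $K\sub\R^n$ is a centered convex body and $R>1$, then
\[
d_R^*(K)=1\quad\text{and}\quad D_R^*(K)\le R\Big(\frac{R}{R-1}\Big)^n.
\]
For $n\ge2$, the last expression is at most
$R\exp\big(1+\frac{n-1}{R-1}\big)$.
\end{thm}

This contains \cite[Theorem 1.3]{HS}, which for $1<R\le n$ bounds
$d_R^*(K)$ and $D_R^*(K)/R$ by $\exp\big(1+\frac{n-1}{R-1}\big)$. The
proof given there estimates volumes of caps by the theorems of
Brunn--Minkowski and Gr\"unbaum. Here both are replaced by the inclusion
$x+(R-1)K\sub RK$ for $x\in K$. Inclusions of this kind are a standard
tool for fractional coverings, see e.g. \cite{AS}.

Our principal concern is the lower bound.

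\begin{thm}\label{thm:lower}
Every convex body $K\sub\R^n$ satisfies $\fvein{K}\ge\sqrt n$. If $K$ is
centrally-symmetric, or if $n\ge4$, then
\[
\fvein{K}\ge2\sqrt n.
\]
\end{thm}

In \cite[Theorem 1.5]{HS} the bound $\fvein{K}\ge c\sqrt n$ is obtained
for symmetric $K$, with an unspecified $c>0$. That proof discretizes the
measure, finds a projection of $K$ close to a cross-polytope by the
proportional Dvoretzky--Rogers factorization of Bourgain and Szarek
\cite{BS}, and compares the indices of the two bodies. Our proof of the
same statement consists of Lemma \ref{lem:bessel} and the paragraph
following it, and uses nothing else in this note.

For symmetric bodies there is also a route through absolutely summing
operators, so in that case the constant $2$ should not be regarded as
new. Write $h_K$ for the support function of $K$. The inclusion
$K\sub\met{\mu}$ implies
$2h_K(\theta)\le\int|\iprod{y}{\theta}|\dd\mu(y)$, which shows that the
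$1$-summing norm of the identity of $(\R^n,h_K)$ is at most
$\frac12\fvein{K}$. The $1$-summing norm dominates the $2$-summing norm,
and the latter equals $\sqrt n$ by a theorem of Garling and Gordon
\cite{GG}, see also \cite{DJT}. This moves the work into that theorem,
which is usually derived from Pietsch's factorization or from John's
decomposition of the identity. The proof below ends with a trace
computation, as those proofs do, but it needs no factorization, extremal
position or duality, and it applies to non-symmetric bodies.

The devices in our proof are old ones. Integrating Bessel's inequality
to bound a dimension is the classical way of estimating the multiplicity
of an eigenvalue of an integral operator, and of proving Grothendieck's
theorem on subspaces of $L_p$ that consist of bounded functions
\cite[Theorem 5.2]{Ru}. Lata{\l}a and Nayar \cite{LN} reweight a measure
by a power of the norm and reduce to a second moment computation, in
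order to bound $p$-th moments from above for $p\ge2$. What we add is the
observation that the functions $f$ in the definition of $\met{\mu}$ can
be inserted into Bessel's inequality as they stand.

Conjecture 1.6 of \cite{HS} asserts that
$\fvein{K}\ge\fvein{B_2^n}\approx\sqrt n$ for all centered $K$. Theorem
\ref{thm:lower} confirms the order of magnitude. The ball, however, is
not the minimizer: in Section \ref{sec:examples} we find symmetric
bodies with smaller index, in the plane and in all large dimensions of
the form $4^k$. The latter also show that the constant $2$ cannot be
increased.

\subsubsection{\textbf{An application to centroid bodies}}

Let $\mu$ be a Borel probability measure on $\R^n$ with finite first
moment, which is non-degenerate, that is, not concentrated on a proper
linear subspace. Its $L_1$-centroid body $Z_1(\mu)$ is the convex body
with support function
$\theta\mapsto\int_{\R^n}|\iprod{y}{\theta}|\dd\mu(y)$. The lemma behind
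Theorem \ref{thm:lower} gives \cite[Corollary 1.7]{HS} in the following
form.

\begin{cor}\label{cor:centroid}
For every such measure $\mu$,
\[
\int_{\R^n}\norm{y}_{Z_1(\mu)}\dd\mu(y)\ge\sqrt n,
\]
and $\sqrt n$ cannot be replaced by $c\sqrt n$ with a universal constant
$c>1$.
\end{cor}

Section \ref{sec:prop} collects the few properties of metronoids needed
for the upper bounds and the examples. Theorems \ref{thm:sym} and
\ref{thm:upper} are proved in Section \ref{sec:upper}. Section
\ref{sec:fvein} contains the examples and the proof of Theorem
\ref{thm:lower}, and Section \ref{sec:centroid} deals with Corollary
\ref{cor:centroid}.

\section{Properties of metronoids}\label{sec:prop}

\subsection{Convexity and linear invariance}

We write $T\#\mu$ for the image of a measure $\mu$ under a map $T$.

\begin{fact}\label{fact:basic}
The set $\met{\mu}$ is convex, and lies in every closed convex set on
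which $\mu$ is concentrated. The quantities $d_R^*(K)$, $D_R^*(K)$ and
$\fvein{K}$ do not change when an invertible linear map $T$ is applied
to $K$.
\end{fact}

\begin{proof}
The conditions on $f$ are convex, and each point of $\met{\mu}$ is the
barycenter of a probability measure $f\dd\mu$. For the invariance, a
change of variables gives $\met{T\#\mu}=T\met{\mu}$, while
$\norm{Ty}_{TK}=\norm{y}_K$.
\end{proof}

\subsection{Zonotopes}

The next observation, which appears in \cite[Section 5]{HS}, serves only
for the examples.

\begin{prop}\label{prop:zonotope}
If $y_1,\dots,y_m$ are distinct non-zero vectors and
$K\sub\sum_{i=1}^m[0,y_i]$, then
$\fvein{K}\le\sum_{i=1}^m\norm{y_i}_K$.
\end{prop}

\begin{proof}
Let $\mu=\delta_0+\frac1m\sum_i\delta_{my_i}$, so that
$\int\norm{y}_K\dd\mu=\sum_i\norm{y_i}_K$. For $t_i\in[0,1]$, the
function given by $f(my_i)=t_i$ and $f(0)=1-\frac1m\sum_it_i$ shows that
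$\sum_it_iy_i\in\met{\mu}$.
\end{proof}

\subsection{Passing to complements}

For uniform measures on convex bodies, the following symmetry was noted
by Huang, Slomka and Werner \cite[Section 2.2]{HSW}.

\begin{prop}\label{prop:complement}
Let $\mu$ have finite mass $m>1$, finite first moment, and
$\int y\dd\mu(y)=0$. Then some measure $\tilde\mu$ of mass
$\frac{m}{m-1}$ satisfies $\met{\tilde\mu}=\met{\mu}$.
\end{prop}

\begin{proof}
Put $Ty=-(m-1)y$ and $\tilde\mu=\frac1{m-1}T\#\mu$. The relation
$g(Ty)=1-f(y)$ is a bijection between functions $0\le f\le1$ and
$0\le g\le1$, under which
\[
\int g\dd\tilde\mu=\frac{m-\int f\dd\mu}{m-1},\qquad
\int zg(z)\dd\tilde\mu(z)=-\int y\big(1-f(y)\big)\dd\mu(y)
=\int yf(y)\dd\mu(y).
\]
The first quantity equals $1$ exactly when $\int f\dd\mu=1$.
\end{proof}

\section{Upper bounds for $d_R^*(K)$ and $D_R^*(K)$}\label{sec:upper}

\subsection{Proof of Theorem \ref{thm:sym}}

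John's theorem \cite{Jo} states that every centrally-symmetric convex
body has a linear image lying between $n^{-1/2}B_2^n$ and $B_2^n$. By
Fact \ref{fact:basic} we may assume that $K$ itself does. Let $G$ be a
standard Gaussian vector, and let $\mu$ be twice the law of
$\sqrt{\pi/2}\,G$. For $\theta\in\Sph^{n-1}$, the half-space
$H=\{y:\iprod{y}{\theta}>0\}$ satisfies $\mu(H)=1$ and
$\int_Hy\dd\mu=\theta$. Hence $\theta\in\met{\mu}$, and every
$x\in\met{\mu}$ satisfies
$\iprod{x}{\theta}\le\int_H\iprod{y}{\theta}\dd\mu=1$. By convexity
$\met{\mu}=B_2^n$, and so $K\sub\met{\mu}\sub\sqrt nK$. The mass of
$\mu$ is $2$, and
\[
\int\norm{y}_K\dd\mu\le\sqrt n\int|y|\dd\mu
=\sqrt{2\pi n}\;\mathbb{E}|G|\le\sqrt{2\pi}\,n.
\]
\qed

\subsection{Proof of Theorem \ref{thm:upper}}

Let $\mu_R$ be Lebesgue measure on $RK$, divided by $\vol{(R-1)K}$. For
$x\in K$, convexity gives
\[
x+(R-1)K\sub RK.
\]
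The set on the left has $\mu_R$-measure $1$, and its barycenter is $x$
because $K$ is centered. Taking its indicator for $f$ shows that
$x\in\met{\mu_R}$. With Fact \ref{fact:basic}, we obtain
\[
K\sub\met{\mu_R}\sub RK,\qquad\mu_R(\R^n)=\Big(\frac R{R-1}\Big)^n.
\]
Since $\norm{y}_K\le R$ on $RK$, the bound on $D_R^*(K)$ follows. For
$n\ge2$ put $s=\frac1{R-1}$. As $t^2\le e^t$ for $t\ge0$,
\[
\Big(\frac R{R-1}\Big)^n=(1+s)^2(1+s)^{n-2}\le e^{1+s}e^{(n-2)s}
=\exp\Big(1+\frac{n-1}{R-1}\Big).
\]
At this point both estimates of \cite[Theorem 1.3]{HS} are proved.

To see that in fact $d_R^*(K)=1$, apply Proposition
\ref{prop:complement} to $\mu_r$ for $1<r\le R$. This gives
$d_R^*(K)\le\frac m{m-1}$ with $m=\big(\frac r{r-1}\big)^n$, and
$m\to\infty$ as $r\to1$. On the other hand, a measure of mass less than
$1$ has an empty metronoid.
\qed

\section{The fractional vertex index}\label{sec:fvein}

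\subsection{Two bodies that beat the ball}\label{sec:examples}

We first recall the averaging argument of \cite{HS} for the ball. If
$B_2^n\sub\met{\mu}$, then $1\le\int\max\{\iprod{y}{\theta},0\}\dd\mu(y)$
for each $\theta\in\Sph^{n-1}$. Averaging over $\theta$ with respect to
the uniform probability measure $\sigma$ yields
\begin{equation}\label{eq:ball}
\fvein{B_2^n}\ge
\Big(\int_{\Sph^{n-1}}\max\{\theta_1,0\}\dd\sigma(\theta)\Big)^{-1}.
\end{equation}
The right-hand side equals $\pi$ for $n=2$, and is
$(1+o(1))\sqrt{2\pi n}$ as $n\to\infty$.

Both examples below come from the study of large projection constants.
For the hexagon see \cite{Gr}, and for high-dimensional spaces built
from vectors with nearly constant angles see \cite{Ko}.

\subsubsection{\textbf{The hexagon}}

\begin{prop}
The regular hexagon $H$ satisfies $\fvein{H}\le3<\pi\le\fvein{B_2^2}$.
\end{prop}

\begin{proof}
The vertices $v_1,\dots,v_6$, in cyclic order, satisfy
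$v_i=\frac12(v_{i-1}+v_i+v_{i+1})$. Hence $H\sub\sum_i[0,v_i/2]$, and
Proposition \ref{prop:zonotope} and \eqref{eq:ball} apply.
\end{proof}

\subsubsection{\textbf{Mutually unbiased bases}}

\begin{prop}\label{prop:mub}
For $n=4^k$, $k\ge1$, there is a centrally-symmetric convex body
$K\sub\R^n$ with $\fvein{K}\le2\sqrt n+2$.
\end{prop}

\begin{proof}
We use the bases of Wocjan and Beth \cite{WB}. Let $q=2^k$, and index
the coordinates of $\R^n$ by the points of the plane $\mathbb{F}_q^2$.
On each affine line, place the $q$ rows of the $k$-th tensor power of
$\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$,
extended by zero off the line. Each of the $q+1$ classes of parallel
lines thus produces an orthonormal basis of $\R^n$. Non-parallel lines
share exactly one point, so vectors from different bases have inner
product $\pm1/q$.

Let $W$ be the union of these bases, a set of $(q+1)q^2$ vectors. Expand
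$v\in W$ in each of the $q$ bases not containing it, and average the
expansions. All non-zero coefficients in the result are $\pm q^{-2}$,
and hence
\begin{equation}\label{eq:mub}
W\sub q^{-2}\sum_{w\in W}[-w,w].
\end{equation}
The same inclusion then holds for $K={\rm conv}(W\cup-W)$. Proposition
\ref{prop:zonotope}, applied to the vectors $\pm q^{-2}w$, gives
$\fvein{K}\le2(q+1)$.
\end{proof}

Since $2<\sqrt{2\pi}$, these bodies have smaller index than $B_2^n$ once
$k$ is large.

\subsection{The lower bound}

\begin{lem}\label{lem:bessel}
Let $K\sub\R^n$ be a convex body, $\mu$ a Borel measure and $a>0$.
Suppose that each $x\in K$ can be written as $x=\int yf(y)\dd\mu(y)$
with $|f|\le a$. Then
\[
V:=\int_{\R^n}\norm{y}_K\dd\mu(y)\ge\frac{\sqrt n}{a}.
\]
\end{lem}

\begin{proof}
Assume that $V<\infty$. On $\R^n\setminus\{0\}$ set
$\dd\nu=\norm{y}_K\dd\mu$ and $u(y)=y/\norm{y}_K$. Then $\nu$ has mass
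$V$, the map $u$ takes values in $K$, and the hypothesis reads
$x=\int uf\dd\nu$.

The coordinates of $u$ are bounded. They are linearly independent in
$L_2(\nu)$, since a linear functional that annihilates $u$ almost
everywhere vanishes on $K$. By the Gram--Schmidt process, we may
therefore choose linear coordinates on $\R^n$ in which $u_1,\dots,u_n$
are orthonormal in $L_2(\nu)$. For $x\in K$, the coordinates
$x_i=\int u_if\dd\nu$ are now Fourier coefficients of $f$, and Bessel's
inequality gives
\[
\sum_{i=1}^nx_i^2\le\int f^2\dd\nu\le a^2V.
\]
Take $x=u(y)$ and integrate with respect to $\nu$:
\[
n=\int\sum_{i=1}^nu_i^2\dd\nu\le a^2V^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $K\sub\met{\mu}$, so that each $x\in K$ equals
$\int yf_x(y)\dd\mu(y)$ for some $0\le f_x\le1$. Lemma \ref{lem:bessel}
with $a=1$ gives $V\ge\sqrt n$. If $K=-K$, then $x$ is also represented
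by $f=\frac12(f_x-f_{-x})$, and the lemma with $a=\frac12$ gives
$V\ge2\sqrt n$. This completes the proof of \cite[Theorem 1.5]{HS}.

It remains to gain the factor $2$ without symmetry when $n\ge4$. Assume
that $V<\infty$, keep $\nu$, $u$ and the coordinates from the proof of
the lemma, and let $|\cdot|$ be the Euclidean norm in these coordinates.
Put $b=\frac12\int u\dd\nu$. For $x\in K$ we have
$x-b=\int u\,(f_x-\frac12)\dd\nu$, so Bessel's inequality gives
$|x-b|^2\le V/4$. Integrating as before,
\[
n+(V-4)|b|^2=\int|u-b|^2\dd\nu\le\frac{V^2}4.
\]
If $V\ge4$, it follows that $V\ge2\sqrt n$. If $V<4$, then the estimate
$|b|^2\le V/4$, which is the case $x=0$, gives
$n\le\frac{V^2}4+(4-V)\frac V4=V<4$, contrary to our assumption.
\end{proof}

\begin{rem}
By Theorem \ref{thm:lower} and Proposition \ref{prop:mub}, for $n=4^k$
the infimum of $\fvein{K}$ lies in $[2\sqrt n,\,2\sqrt n+2]$, whether it
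is taken over symmetric bodies or over all bodies.
\end{rem}

\section{An application to centroid bodies}\label{sec:centroid}

\begin{proof}[Proof of Corollary \ref{cor:centroid}]
The set $Z=\{\int yf(y)\dd\mu(y):|f|\le1\}$ is convex, and the choice
$f={\rm sign}\iprod{\cdot}{\theta}$ shows that it has the same support
function as $Z_1(\mu)$. Hence $Z$ contains the interior of $Z_1(\mu)$,
and $Z_1(\mu)\sub aZ$ for every $a>1$. Apply Lemma \ref{lem:bessel} to
$K=Z_1(\mu)$, and let $a\to1$.

For the optimality, let $\mu$ be the uniform probability measure on the
set $W$ from the proof of Proposition \ref{prop:mub}. Then
$Z_1(\mu)=\frac1{(q+1)q^2}\sum_{w\in W}[-w,w]$, and \eqref{eq:mub} says
that $W\sub(q+1)Z_1(\mu)$. Thus
$\int\norm{y}_{Z_1(\mu)}\dd\mu(y)\le\sqrt n+1$ for $n=4^k$.
\end{proof}

\end{document}
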